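\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vk}{\varkappa}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Zeroes of a homogeneous differential polynomial]{Sharp bounds for the number of non-real zeroes of a homogeneous differential polynomial and the range of the Hawaii inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a real polynomial of degree $n$, and let $F_\vk[p]=pp''-\vk(p')^2$ with $\vk$ real. When $p$ has only real zeroes of prescribed multiplicities, we find all possible values of the number of non-real zeroes of $F_\vk[p]$. This is the optimal form of a theorem of Tyaglov and Atia.

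For arbitrary $p$ and $\vk>n/(n+1)$, we prove that the number of real zeroes of $F_\vk[p]/p^2$ is at most the number of non-real zeroes of $p$. The case $\vk=1$ is the Hawaii conjecture, proved by Tyaglov. For $n\ge4$ the inequality fails for every other $\vk$, which answers a question of Katkova, Tyaglov and Vishnyakova. We also show that all counterexamples to B.~Shapiro's conjecture, the case $\vk=(n-1)/n$, are linear combinations of two $n$th powers.
\end{abstract}


\maketitle

\section{Introduction}

Let $p$ be a real polynomial of degree $n\ge2$. For $\vk\in\R$, put
\[
F_\vk[p](z)=p(z)p''(z)-\vk[p'(z)]^2,\qquad Q_\vk[p](z)=\frac{F_\vk[p](z)}{p^2(z)}.
\]
If all zeroes of $p$ are real, then $F_\vk[p]\le0$ on $\R$ for $\vk\ge\frac{n-1}n$. The cases $\vk=1$ and $\vk=\frac{n-1}n$ are the inequalities of Laguerre and Newton. Tyaglov and Atia~\cite{TA} studied the number $Z_C(F_\vk[p])$ of non-real zeroes of $F_\vk[p]$ for such polynomials. Suppose that $p$ has $d\ge2$ distinct zeroes, all real. They showed that this number is $2d-2$ for $\vk>\frac{n-1}n$ and $2d-4$ for $\vk=\frac{n-1}n$. For smaller $\vk$, their main theorem can be written as
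\begin{equation}\label{eq:TA}
2\bigl(\lfloor h\rfloor-n+d-1\bigr)\le Z_C(F_\vk[p])\le2q,\qquad h=\frac1{1-\vk},
\end{equation}
where $q$ counts the distinct zeroes of $p$, other than the two extreme ones, of multiplicity less than $h$. Katkova, Tyaglov and Vishnyakova~\cite{KTV} showed that these bounds are sharp for polynomials with simple zeroes. In the presence of multiple zeroes the lower bound can be far from the truth. Our first result gives the exact set of values for every sequence of multiplicities.

Our second aim is to drop the assumption that the zeroes of $p$ are real. The counterpart of the Laguerre inequality is then the \emph{Hawaii inequality}
\begin{equation}\label{eq:H}
Z_\R(Q_\vk[p])\le Z_C(p),
\end{equation}
where $Z_\R$ counts real zeroes. For $\vk=1$ it was conjectured by Craven, Csordas and Smith~\cite{CCS} and proved by Tyaglov~\cite{T}; the wish for a simpler proof is expressed in~\cite{TA,GT}. B.~Shapiro~\cite[Conjecture~11]{S} conjectured~\eqref{eq:H} for $\vk=\frac{n-1}n$. Counterexamples were found in~\cite{TA} for $n=4$ and in~\cite{KTV} for $n\ge5$. It was then conjectured in~\cite{TA} that~\eqref{eq:H} holds for all $\vk>\frac{n-1}n$. In~\cite{KTV} this was confirmed for polynomials with simple zeroes whose derivative has only real simple zeroes. It was also shown there that $z^n+z^{n-2}$ violates~\eqref{eq:H} for $\vk$ slightly greater than $\frac{n-1}n$, and the authors asked for which $\vk$ the inequality is true in general.

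We prove that the answer is $\vk>\frac n{n+1}$. The proof does not use the case $\vk=1$, so it includes a new proof of the Hawaii conjecture. Its tools come from spline theory: polar forms~\cite{R}, knot insertion~\cite{B}, and trigonometric splines~\cite{Sch}. The idea of following a count through successive knot insertions was used for sign changes by Lane and Riesenfeld~\cite{LR}; see Goodman~\cite{G} for related bounds on inflections. We prove the facts about splines that we need.

Section~\ref{sec:main} contains the statements. Polynomials with only real zeroes are treated in Section~\ref{sec:real}. In Section~\ref{sec:spline} we establish a bound on the oscillation of polar forms, and in Section~\ref{sec:nonreal} we apply it to arbitrary real polynomials. An auxiliary fact of Rolle type is proved in the Appendix.

\medskip

\noindent\textbf{Notation.} For a real rational function $g\not\equiv0$, the symbols $Z_\R(g)$ and $Z_C(g)$ stand for the numbers of its real and non-real zeroes, with multiplicities. We write $v=p'/p$ and $y_+=\max(y,0)$.

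\section{Main results}\label{sec:main}

Consider first the polynomials
\begin{equation}\label{eq:p}
p(z)=a_0\prod_{k=1}^d(z-\lambda_k)^{n_k},\qquad \lambda_1<\dots<\lambda_d,\qquad n=n_1+\dots+n_d.
\end{equation}

\begin{theorem}\label{th:real}
Fix $d\ge2$, the multiplicities $n_1,\dots,n_d$, and $\vk<\frac{n-1}n$. Put $h=1/(1-\vk)$ and
\[
\ell=\min\{j-i+1:\ n_i+n_{i+1}+\dots+n_j>h\},\qquad q=\#\{k:\ 1<k<d,\ n_k<h\}.
\]
Then every polynomial~\eqref{eq:p} satisfies
\begin{equation}\label{eq:range}
2(\ell-2)_+\le Z_C(F_\vk[p])\le2q,
\end{equation}
and every even number in this range is attained for some $\lambda_1<\dots<\lambda_d$.
\end{theorem}

A sum of $\ell$ multiplicities is at most $n-d+\ell$, so $\ell\ge\lfloor h\rfloor+1-n+d$, and~\eqref{eq:range} implies~\eqref{eq:TA}. If, for example, all zeroes are double and $\vk=\frac{d-1}d$, then~\eqref{eq:TA} gives no positive lower bound, while the true minimum is $2\lfloor d/2\rfloor-2$.

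The next two theorems concern arbitrary real polynomials.

\begin{theorem}\label{th:H}
\textup{(a)} If $p$ is a real polynomial of degree $n\ge2$ and $\vk>\dfrac n{n+1}$, then
\[
Z_\R(Q_\vk[p])\le Z_C(p).
\]

\textup{(b)} If $n\ge4$ and $\vk\le\dfrac n{n+1}$, then some real polynomial of degree $n$ violates this inequality. The same is true for $n=3$ when $\vk\ne\frac23$.
\end{theorem}

For $\vk>\frac{n-1}{n}$ the function $Q_\vk[p]$ has $2d-2$ zeroes, where $d$ is the number of distinct complex zeroes of $p$. So part~(a) can be written as $Z_C(Q_\vk[p])\ge2d-2-Z_C(p)$. In this form it extends the count $2d-2$ of~\cite{TA} to all real polynomials.

For two values of $\vk$, the inequality fails only in a degenerate way.

\begin{theorem}\label{th:S}
Let $p$ be a real polynomial of degree $n\ge2$, let $N\in\{n,n+1\}$, and let $\vk=\dfrac{N-1}N$. Then~\eqref{eq:H} holds unless
\begin{equation}\label{eq:exc}
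p=AL_1^N+BL_2^N,
\end{equation}
where $A,B\in\R$ and $L_1,L_2$ are real polynomials of degree at most one.
\end{theorem}

For the polynomials~\eqref{eq:exc} the zeroes are known explicitly, because
\begin{equation}\label{eq:Fexc}
F_{\frac{N-1}N}[p]=N(N-1)AB\,(L_1L_2'-L_1'L_2)^2(L_1L_2)^{N-2}.
\end{equation}
Thus Shapiro's conjecture is true outside the family~\eqref{eq:exc}. The counterexample $(z-1)^n+(z+1)^n$ of~\cite{KTV} visibly belongs to this family. So does the counterexample of~\cite{TA}:
\[
8a(a^2+1)\,(z^2+a^2)(z+a^2)(z-1)=[(a+1)z+a(a-1)]^4-[(a-1)z-a(a+1)]^4.
\]

\section{The number of non-real zeroes of $F_\vk[p]$ for real-rooted $p$}\label{sec:real}

In this section we prove Theorem~\ref{th:real}. Let $\mu_k\in(\lambda_k,\lambda_{k+1})$, $1\le k<d$, be the zeroes of $v$. Put $\mu_0=-\infty$, $\mu_d=+\infty$, and $I_k=(\mu_{k-1},\mu_k)$. Following~\cite{TA}, we use the function
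\[
R(z)=\frac{p(z)p''(z)}{[p'(z)]^2}=1-\Bigl(\frac1{v(z)}\Bigr)'=\frac{n-1}n+\sum_{k=1}^{d-1}\frac{\beta_k}{(z-\mu_k)^2},\qquad\beta_k=\frac1{v'(\mu_k)}<0.
\]
It is strictly concave on each $I_k$, and $R(\lambda_k)=1-1/n_k$. The equation $R=\vk$ has $2d-2$ solutions, and the non-real ones are the non-real zeroes of $F_\vk[p]$. Each of $I_1$, $I_d$ contains one solution. Every other $I_k$ contains two or none, counting multiplicities.

Call the index $k$ \emph{empty} if $R<\vk$ on $I_k$. Then $Z_C(F_\vk[p])$ is twice the number of empty indices. The indices $1$ and $d$ and those with $n_k\ge h$ are not empty. This is the upper bound in~\eqref{eq:range}, as obtained in~\cite{TA}.

\subsection{The lower bound}
We may assume $\ell\ge3$, so that $n_k<h$ and $R(\lambda_k)<\vk$ for all $k$. For each non-empty $k$ choose $x_k\in I_k$ with $R(x_k)\ge\vk$, taking $x_1<\lambda_1$ and $x_d>\lambda_d$. Then $x_k\ne\lambda_k$ and
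\begin{equation}\label{eq:xk}
-hv'(x_k)\le v^2(x_k).
\end{equation}
There are non-empty indices $i<j$, with only empty indices between them, such that $x_i<\lambda_i$ and $x_j>\lambda_j$. For these indices $v(x_i)<0<v(x_j)$. Write
\[
v=v_1+v_2,\qquad v_1(x)=\sum_{k=i}^j\frac{n_k}{x-\lambda_k}.
\]
The function $v_2$ is continuous and non-increasing on $[x_i,x_j]$, so $v_2(x_i)\ge0$ or $v_2(x_j)\le0$. At the corresponding point $|v|\le|v_1|$. At that point,~\eqref{eq:xk} and the Cauchy--Schwarz inequality give
\[
h|v_1'|\le h|v'|\le v^2\le v_1^2<(n_i+\dots+n_j)\,|v_1'|.
\]
The last inequality is strict because $i<j$. Hence $j-i+1\ge\ell$, and there are at least $\ell-2$ empty indices.

\subsection{Sharpness}
Let $n_i+\dots+n_j>h$, and put $q(i,j)=\#\{k:\ i<k<j,\ n_k<h\}$. For a shortest such block, $q(i,j)=(\ell-2)_+$. Adding one index to the block raises $q(i,j)$ by $0$ or $1$, and $q(1,d)=q$. So it suffices to attain the value $2q(i,j)$.

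We start with $p_0=\prod_{k=i}^j(z-\lambda_k)^{n_k}$. Fix $\lambda_i$ and $\lambda_j$, and put the intermediate zeroes in Stieltjes' equilibrium position, that is, maximize $\prod_{k<l}(\lambda_l-\lambda_k)^{n_kn_l}$ over ordered configurations. For $i<k<j$ we get $\sum_{l\ne k}n_l/(\lambda_k-\lambda_l)=0$. Hence $p_0/p_0'=(z-\lambda_k)/n_k+O((z-\lambda_k)^3)$ and $R'(\lambda_k)=0$. By concavity, $k$ is empty exactly when $n_k<h$. Thus $Z_C(F_\vk[p_0])=2q(i,j)$, which is also clear if $i=j$.

Now add the remaining zeroes one at a time, multiplying by $(1-z/\Lambda)^{n_k}$ with $\Lambda$ of the appropriate sign and $|\Lambda|$ large. By Hurwitz's theorem, $Z_C(F_\vk)$ does not decrease. We claim that at each stage, for every index $k\le i$ or $k\ge j$ already present, $R>\vk$ at some point of $I_k\setminus\{\lambda_k\}$. For the two extreme indices this holds because the degree exceeds $h$. For the others it is inherited from the previous stage: as $|\Lambda|\to\infty$, the new function $v$ tends to the old one, its new zero tends to infinity, and its other zeroes tend to the old ones. So only the $q(i,j)$ indices above can be empty, and the final polynomial has $Z_C(F_\vk[p])=2q(i,j)$. Theorem~\ref{th:real} is proved.

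\section{Oscillation of polar forms}\label{sec:spline}

\subsection{Patterns in finite sequences}
For non-negative vectors, or non-negative functions on a subset of $\R$, write $u\preceq\tilde u$ if
\[
u(i)\tilde u(j)\ge u(j)\tilde u(i)\qquad\text{for all } i<j.
\]
A \emph{chain} is a finite family $(u^a)$, whose labels $a$ form a totally ordered set, such that $u^a\preceq u^b$ for $a\le b$.

Let $c\in\R^D$, and let $(u^a)$ be a chain in $\R^D$. An \emph{edge} is a pair $(i,i+1)$. It is a \emph{crossing} if $c_ic_{i+1}<0$. It is \emph{$a$-rising} if
\[
c_ic_{i+1}>0,\qquad u^a_iu^a_{i+1}>0,\qquad\frac{|c_i|}{u^a_i}<\frac{|c_{i+1}|}{u^a_{i+1}},
\]
and \emph{$a$-falling} if the same holds with the last inequality reversed. A \emph{dip} with labels $a\le b$ consists of an $a$-falling edge and a later $b$-rising edge, with no crossing between them.

A \emph{pattern} is a sequence of crossings and dips whose edges are distinct and run from left to right, subject to one condition:
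\begin{equation}\label{eq:adj}
\text{if a dip with labels $a\le b$ is followed in the sequence by a dip with labels $a'\le b'$, then $a'\le b$.}
\end{equation}
Only neighbouring terms of the sequence are meant here. The \emph{length} of a pattern is the number of its edges, so a crossing counts once and a dip twice.

We consider two operations, each applied to $c$ and all the $u^a$ simultaneously. A \emph{deletion} removes the $i$th entry. An \emph{insertion} places $\alpha c_i+\beta c_{i+1}$ between $c_i$ and $c_{i+1}$, and likewise for each $u^a$, where $\alpha,\beta\ge0$. Both operations take chains to chains.

\begin{lemma}\label{le:pattern}
Start with a vector and a chain in $\R^D$, and apply finitely many insertions and deletions. Then every pattern in the result has length less than $D$.
\end{lemma}

\begin{proof}
Zero vectors of the chain can be discarded. A pattern is defined by strict inequalities, so it survives small perturbations of the data. Multiply the initial $u^a$ by the matrix $(\varepsilon^{(i-j)^2})$ with small $\varepsilon>0$. Its entries and $2\times2$ minors are positive, so we obtain a chain of positive vectors. We may also assume that all $\alpha,\beta$ are positive and, after perturbing $c$, that no entry of $c$ vanishes at any stage. Now a $b$-rising edge is $a$-rising for every $a\le b$.

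The initial vector has $D-1$ edges. So it is enough to show that a pattern present after one operation yields a pattern of the same length before it.

A deletion of an end entry needs no comment. Any other deletion merges two edges $e',e''$ into one edge $e$. If $e$ is a crossing, so is one of $e',e''$. If none of the three is a crossing and $e$ is $a$-rising or $a$-falling, so is one of $e',e''$. In these cases we replace $e$, if it occurs in the pattern, by that edge. It remains to consider the case when both $e'$ and $e''$ are crossings. If $e$ belongs to a dip of the pattern, or lies between its two edges, we replace this dip by the crossings $e',e''$. Otherwise we change nothing.

An insertion splits an edge $e$ into $e',e''$. For each $a$, the ratio $c/u^a$ at the new entry is a convex combination, with positive weights, of its values at the ends of $e$. Suppose that $e$ is not a crossing. Then each of $e',e''$ is $a$-rising or $a$-falling exactly when $e$ is. They cannot both occur in the pattern, since by the definition of a dip or by~\eqref{eq:adj} the edge $e$ would be $a$-falling and $b$-rising with $a\le b$. So we replace the one that occurs, if any, by $e$. Suppose that $e$ is a crossing. Then either $e'$ is falling for all labels and $e''$ is a crossing, or $e'$ is a crossing and $e''$ is rising for all labels. In both cases neither edge can belong to a dip, and we replace the crossing, if it occurs, by $e$.
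\end{proof}

\subsection{Knot insertion}
Let $N\ge2$ and $\deg p\le N$. The \emph{polar form} $p[x_1,\dots,x_N]$ is the symmetric function, affine in each variable, with $p[x,\dots,x]=p(x)$. The function
\begin{equation}\label{eq:f}
f(\theta)=\cos^N\theta\;p(\tan\theta)
\end{equation}
is a form of degree $N$ in the vector $\mathbf e(\theta)=(\cos\theta,\sin\theta)$. Its polar form $f[\theta_1,\dots,\theta_N]$ is symmetric and linear in each $\mathbf e(\theta_l)$.

Let $S(\theta)=\sin\theta$ for $0\le\theta\le\pi$, and $S(\theta)=0$ for all other real $\theta$. For $\tau\in\R$ and a finitely supported non-negative measure $\sigma$ on $\R$, put
\[
\psi_\tau[\theta_1,\dots,\theta_N]=\prod_{l=1}^NS(\theta_l-\tau),\qquad\psi_\sigma=\int\psi_\tau\,d\sigma(\tau).
\]
We compare such measures by applying $\preceq$ to the functions $\tau\mapsto\sigma(\{\tau\})$. Let $\theta_l=\arctan x_l+k\pi$ with $k\in\mathbb Z$, and let $\Omega=\prod_l(1+x_l^2)^{-1/2}$. At the point $[\theta_1,\dots,\theta_N]$ we have
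\begin{equation}\label{eq:dict}
\begin{aligned}
f&=(-1)^{kN}\Omega\,p[x_1,\dots,x_N],&\qquad \psi_{\arctan t+k\pi}&=\Omega\,(1+t^2)^{-N/2}\prod\nolimits_l(x_l-t)_+,\\
\psi_{k\pi-\pi/2}&=\Omega,&\qquad\psi_{\arctan t+(k-1)\pi}&=\Omega\,(1+t^2)^{-N/2}\prod\nolimits_l(t-x_l)_+.
\end{aligned}
\end{equation}

Take finitely many disjoint intervals $J=[y,z]$ of the $x$-axis. To each of them attach a \emph{list}, which consists of $N$ copies of $y$, then possibly one point of $(y,z)$, and then $N$ copies of $z$. A \emph{test window} is a string $(x_1,\dots,x_N)$ of consecutive terms of one list. Let $\mathcal W_M$ be the sequence of all points $[\arctan x_1+k\pi,\dots,\arctan x_N+k\pi]$, where $(x_1,\dots,x_N)$ is a test window and $0\le k<M$, arranged from left to right. Evaluation at these points gives vectors $f[\mathcal W_M]$ and $\psi_\sigma[\mathcal W_M]$.

\begin{propos}\label{pr:spline}
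Let $T\subset\R$ be a $\pi$-periodic set with at most $N+1$ points per period. Suppose that every $x\in J$ with $\arctan x\in T$ occurs in the list of $J$. Let $(\sigma_a)$ be a chain of measures supported in $T$. Then every pattern of $f[\mathcal W_M]$ with respect to the vectors $\psi_{\sigma_a}[\mathcal W_M]$ has length less than $(N+1)(M+3)$.
\end{propos}

\begin{proof}
Adding points away from the intervals, we may assume that $T=\{\tau_i\}_{i\in\mathbb Z}$ with $\tau_i<\tau_{i+1}$ and $\tau_{i+N+1}=\tau_i+\pi$. Consider the windows $W_i=[\tau_{i+1},\dots,\tau_{i+N}]$. The number $\psi_{\tau_j}[W_i]$ is positive for $j=i$ and zero otherwise. Hence $\psi_{\sigma_a}[W_i]=\sigma_a(\{\tau_i\})\,\psi_{\tau_i}[W_i]$, and the vectors $(\psi_{\sigma_a}[W_i])_i$ form a chain. We keep the $D=(N+1)(M+3)$ windows with $-5\pi/2\le\tau_i<M\pi+\pi/2$.

Now we insert new knots from $(-\pi/2,M\pi-\pi/2)$, one at a time. Denote the current non-decreasing sequence of knots again by $(\tau_i)$, and its windows by $W_i$. Since it contains $T$, we have $\tau_{i+N}-\tau_i<\pi$. When we insert $\theta\in[\tau_k,\tau_{k+1})$, the windows $W_{k-N+1},\dots,W_{k-1}$ are replaced, up to the order of the arguments, by
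\[
W_i'=[\tau_{i+1},\dots,\tau_{i+N-1},\theta],\qquad k-N+1\le i\le k.
\]
Here $\tau_i\le\theta<\tau_{i+N}$, so $\mathbf e(\theta)=\alpha_i\mathbf e(\tau_i)+\beta_i\mathbf e(\tau_{i+N})$ with $\alpha_i,\beta_i\ge0$. Therefore
\[
f[W_i']=\alpha_if[W_{i-1}]+\beta_if[W_i].
\]
The same identity holds for $\psi_\tau$ with $\tau\in T$. Indeed, both sides vanish unless $\tau_{i+1},\dots,\tau_{i+N-1}$ lie in $(\tau,\tau+\pi)$. In that case $[\tau_i,\tau_{i+N}]\subset[\tau,\tau+\pi]$, because $\tau$ and $\tau+\pi$ are knots, and $S$ may be replaced by the sine.

So a new knot amounts to $N$ insertions followed by $N-1$ deletions. After finitely many steps all points of $\mathcal W_M$ are windows. We delete the other windows and apply Lemma~\ref{le:pattern}.
\end{proof}

The next lemma supplies the edges of our patterns. In it, edges refer to the values of polar forms on the test windows of a single interval $J=[y,z]$ with $y<\xi<z$.

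\begin{lemma}\label{le:local}
Suppose that the list of $J$ has no middle point.
\begin{itemize}
\item[(i)] If $\xi$ is a zero of $p$ of multiplicity $m$ and $y,z$ are generic, then $p$ has at least $m$ crossings.
\item[(ii)] Let $p(\xi)\ne0$, and let $P$ be a polynomial of degree at most $N$ with $P(\xi)=1$. Suppose that $g=p-p(\xi)P\not\equiv0$ vanishes at $\xi$ to order greater than $m$. If $J$ is short enough, then $p$ has $m$ edges that are alternately falling and rising with respect to $P$, and the type of the first one can be prescribed.
\end{itemize}
Both statements remain true for the list with middle point $\xi$, provided that $p$ in \textup{(i)} and $g$ in \textup{(ii)} vanish at $\xi$ to order less than $N$.
\end{lemma}

\begin{proof}
The values of a polar form on the test windows are the Bernstein coefficients of the polynomial on $J$. By Descartes' rule of signs, a non-zero polynomial has at most as many zeroes in $(y,z)$ as these coefficients have sign changes. For generic $y,z$ no coefficient of $p$ vanishes, and (i) follows.

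In (ii), the coefficients of $p/p(\xi)$ and of $P$ are positive if $J$ is short. Those of $g$ change sign at least $m+1$ times. So the ratio of the former two is alternately above and below $1$ at $m+2$ windows. Between these windows we find $m+1$ edges of alternating types, and we drop the first or the last one.

If the list contains $\xi$, then the values of $g$ on the windows containing $\xi$ are the Bernstein coefficients, of degree $N-1$, of $g[x,\dots,x,\xi]=g(x)-(x-\xi)g'(x)/N$. This polynomial vanishes at $\xi$ to the same order as $g$ when that order is less than $N$. The same applies to $p$, and we argue as before.
\end{proof}

\section{Polynomials with non-real zeroes}\label{sec:nonreal}

Put $\delta=1-\vk$ and $Q=Q_\vk[p]=v'+\delta v^2$. The components of $\{x\in\R:p(x)\ne0\}$ will be called \emph{nodal intervals}. We have $Q\sim-m(1-\delta m)(x-\lambda)^{-2}$ near a zero $\lambda$ of $p$ of multiplicity $m$, and $Q\sim-n(1-\delta n)x^{-2}$ near infinity, whenever $\vk>\frac{n-1}n$. For such $\vk$, therefore, $Q$ is negative near both ends of each nodal interval and has an even number of zeroes in it.

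On the nodal intervals, let $\Theta(x)\in(-\pi,\pi)$ be the polar angle of the vector $(1-\delta xv(x),\,v(x))$. Then $\Theta$ has the sign of $v$, and
\begin{equation}\label{eq:Theta}
\cot\Theta=\frac1v-\delta x,\qquad\Theta'=\frac{Q}{(1-\delta xv)^2+v^2}.
\end{equation}
The function $1/v-\delta x$ is also used in~\cite{KTV}.

\subsection{The case $\vk>\frac n{n+1}$}\label{ss:main}
Here we prove Theorem~\ref{th:H}(a). Suppose first that $r=Z_\R(p)\ge1$, and assume that~\eqref{eq:H} fails. Since both of its sides are even,
\begin{equation}\label{eq:contra}
r+Z_\R(Q)\ge n+2.
\end{equation}
We take $N=n$ and construct a pattern with $n+2$ edges per period which needs only $n+1$ knots per period. This will contradict Proposition~\ref{pr:spline}.

\medskip
\noindent\emph{Step 1: comparison functions.} Let $\xi$ be a real zero of $Q$, of multiplicity $m_\xi$. On the interval $U_\xi$ where $1+\delta v(\xi)(x-\xi)>0$, define
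\[
V_\xi(x)=\frac{v(\xi)}{1+\delta v(\xi)(x-\xi)},\qquad\Psi_\xi(x)=\exp\int_\xi^xV_\xi(t)\,dt.
\]
Thus $\Psi_\xi=(1+\delta v(\xi)(x-\xi))^{1/\delta}$ for $\delta\ne0$, and $\Psi_\xi=e^{v(\xi)(x-\xi)}$ for $\delta=0$. The difference $v-V_\xi$ vanishes at $\xi$ and satisfies $(v-V_\xi)'+\delta(v+V_\xi)(v-V_\xi)=Q$. Hence
\begin{equation}\label{eq:contact}
p-p(\xi)\Psi_\xi\quad\text{vanishes at $\xi$ to order exactly $m_\xi+2$.}
\end{equation}

Let $v(\xi)\ne0$. We have $\Psi_\xi^{(j+1)}=(1-j\delta)V_\xi\Psi_\xi^{(j)}$, and the assumption on $\vk$ says precisely that
\[
\gamma=1-(n+1)\delta>0.
\]
So the function $\rho_\xi=|\Psi_\xi^{(n+1)}|/n!$ is positive on $U_\xi$, and $\rho_\xi'/\rho_\xi=\gamma V_\xi$. In particular,~\eqref{eq:contact} gives $m_\xi\le n-1$.

We turn $\rho_\xi$ into a continuous function on $\R$. If $\delta=0$, then $U_\xi=\R$. If $\delta>0$, then $\rho_\xi$ is a multiple of $|t-t_0|^{\gamma/\delta}$, where $t_0$ is the finite end of $U_\xi$, and we extend it by zero. If $\delta<0$, then $|V_\xi|$ increases to infinity towards the finite end of $U_\xi$. In this case we fix one number $K$ greater than all the $|v(\xi)|$. Beyond the point where $|V_\xi|=K$, we redefine $\rho_\xi$ by keeping its logarithmic derivative constant. In all three cases,
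\begin{equation}\label{eq:order}
\rho_\xi\preceq\rho_{\xi'}\qquad\text{whenever}\quad\Theta(\xi)\le\Theta(\xi').
\end{equation}
Indeed, if $v(\xi)<0<v(\xi')$, then $\rho_\xi$ is non-increasing and $\rho_{\xi'}$ is non-decreasing. If the signs agree, the formula $1/V_\xi(t)=\delta t+\cot\Theta(\xi)$ shows that $\rho_\xi'/\rho_\xi\le\rho_{\xi'}'/\rho_{\xi'}$ wherever both functions are positive. For $\delta>0$ it also shows that the finite end of $U_\xi$ does not exceed that of $U_{\xi'}$.

\medskip
\noindent\emph{Step 2: a discrete measure.} For $v(\xi)\ne0$, define a function of $t$ with values in the space of polynomials in $x$ of degree at most $n$:
\[
\phi_\xi(t)=\begin{cases}\rho_\xi(t)(x-t)^n&\text{if $v(\xi)>0$ and $t<\xi$},\\ \rho_\xi(t)(t-x)^n&\text{if $v(\xi)<0$ and $t>\xi$},\\0&\text{otherwise}.\end{cases}
\]
The modification made for $\delta<0$ does not affect $\phi_\xi$. For $j\le n$, the products $(x-t)^j\Psi_\xi^{(j)}(t)$ tend to zero at the left end of $U_\xi$ if $v(\xi)>0$, and at the right end if $v(\xi)<0$. Integration by parts therefore shows that $\int\phi_\xi(t)\,dt$ is the Taylor polynomial of $\Psi_\xi$ of degree $n$ at $\xi$.

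Let $X$ be the set of real zeroes of $p$ and of $Q$. Let $\phi=(\phi_\xi)_\xi$, and let $\mathcal C$ be the convex cone generated by the vectors $\phi(t)$, $t\notin X$. The function $\phi$ is continuous off $X$. So a linear functional that is non-negative and not identically zero on $\mathcal C$ is positive at $\int\phi\,dt$. Hence this integral lies in the relative interior of $\mathcal C$.

The linear span of $\mathcal C$ contains the jump of $\phi$ at each $\xi$. Since all the functions $\rho$ are continuous, this jump is a non-zero multiple of $(x-\xi)^n$ in the component $\xi$, and is zero in the other components. So we can add arbitrary small multiples of $(x-\xi)^n$ to the Taylor polynomials without leaving $\mathcal C$. Consequently, there is a finitely supported non-negative measure $\nu$ on $\R\setminus X$ such that the polynomials $P_\xi=\int\phi_\xi\,d\nu$ satisfy
\[
P_\xi=\Psi_\xi+O((x-\xi)^n),\qquad p-p(\xi)P_\xi\not\equiv0.
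\]
If $v(\xi)=0$, put $P_\xi=1$. By~\eqref{eq:contact} and the inequality $m_\xi\le n-1$, Lemma~\ref{le:local}(ii) applies to every $P_\xi$ with $m=m_\xi$.

\medskip
\noindent\emph{Step 3: the chain.} For $0\le k<M$ define measures $\sigma_{\xi,k}$ as follows. If $v(\xi)=0$, take the unit mass at $k\pi-\pi/2$. Otherwise take the image of $(1+t^2)^{n/2}\rho_\xi(t)\,d\nu(t)$ under the map
\[
t\mapsto\arctan t+k\pi\quad\text{if } v(\xi)>0,\qquad\quad t\mapsto\arctan t+(k-1)\pi\quad\text{if } v(\xi)<0.
\]
Each measure is carried by an odd multiple of $\pi/2$ or by the open interval between two consecutive ones. Order the labels $(\xi,k)$ first by the position of this carrier and then by $\Theta(\xi)$, breaking ties arbitrarily. By~\eqref{eq:order} we get a chain, whatever the measure $\nu$ is. The order has two properties:
\begin{align}
(\xi,k)&<(\xi',k)&&\text{if } \Theta(\xi)<\Theta(\xi'),\label{eq:o1}\\
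(\xi,k+1)&<(\xi',k)&&\text{if } v(\xi)<0<v(\xi').\label{eq:o2}
\end{align}

Surround the points of $X$ by short generic intervals that contain no atoms of $\nu$, and use lists without middle points. By~\eqref{eq:dict}, $\psi_{\sigma_{\xi,k}}$ equals $\Omega\,P_\xi[x_1,\dots,x_n]$ on the test windows around $\xi$ in the $k$th period.

\medskip
\noindent\emph{Step 4: the pattern.} In each period, Lemma~\ref{le:local}(i) gives $r$ crossings near the real zeroes of $p$. Let $\xi_1\le\dots\le\xi_{2s}$ be the zeroes of $Q$ in one nodal interval, repeated according to multiplicity. By Lemma~\ref{le:local}(ii), we can choose $2s$ edges in the $k$th period, from left to right, so that the $j$th one lies near $\xi_j$ and is $(\xi_j,k)$-falling for odd $j$ and $(\xi_j,k)$-rising for even $j$. There are no crossings between them, since the intervals are short. As $Q$ is negative near the ends of the nodal interval,~\eqref{eq:Theta} gives
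\[
\Theta(\xi_1)\le\Theta(\xi_2)\ge\Theta(\xi_3)\le\dots\le\Theta(\xi_{2s}),
\]
with equality only for coinciding points. By~\eqref{eq:o1}, our edges form $s$ dips that satisfy~\eqref{eq:adj}.

We must also check~\eqref{eq:adj} when one period ends with a dip and the next one begins with a dip. Then the largest point $\xi'$ of $X$ and the smallest point $\xi$ of $X$ are zeroes of $Q$. The function $\Theta$ decreases on $(\xi',+\infty)$ and is positive near $+\infty$, so $v(\xi')>0$. Similarly $v(\xi)<0$. Now~\eqref{eq:o2} is the required condition.

Thus we have a periodic pattern with $r+Z_\R(Q)$ edges per period. A dip that stands next to a crossing in the periodic sequence can be removed from all periods without violating~\eqref{eq:adj}. Since $1\le r\le n$ and~\eqref{eq:contra} holds, we can reduce the number of edges per period to exactly $n+2$. Of these, $n+2-r\le n+1$ belong to dips.

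\medskip
\noindent\emph{Step 5: reduction of the number of knots.} Consider an edge of a remaining dip, near a zero $\xi$ with $v(\xi)\ne0$, and let $W,W'$ be its test windows. The type of this edge is the sign of the non-zero number
\begin{equation}\label{eq:lin}
\bigl|p[W']\bigr|\,P_\xi[W]-\bigl|p[W]\bigr|\,P_\xi[W'].
\end{equation}
This number does not depend on the period and is a linear form in the masses of $\nu$. By Carath\'eodory's theorem for cones, we can preserve all the numbers~\eqref{eq:lin} while replacing $\nu$ by a non-negative measure on a subset of its support, with no more atoms than there are such numbers. The new $P_\xi[W]$ and $P_\xi[W']$ are positive, since they are not both zero and each atom contributes positively to both or to neither. So the pattern is unchanged.

The new measure has at most $n+1$ atoms. It has at most $n$ atoms if some remaining edge belongs to a zero with $v(\xi)=0$; all such zeroes together need only the knots $\pi/2+\pi\mathbb Z$. In either case, the measures used in the pattern are supported in a $\pi$-periodic set with at most $n+1$ points per period, none of which falls in the test intervals. Proposition~\ref{pr:spline} gives
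\[
(n+2)M<(n+1)(M+3),
\]
which is false for large $M$. This proves~\eqref{eq:H} when $p$ has a real zero.

\medskip
For the remaining case we use the following fact, proved in the Appendix.

\begin{propos}\label{pr:Rolle}
If a real polynomial $p$ of degree $n\ge2$ has no real zeroes and $\vk>\frac12$, then
\[
Z_\R(Q_\vk[p])\le1+Z_\R(p')+Z_\R\bigl(Q_{2-1/\vk}[p']\bigr).
\]
\end{propos}

Let $p$ have no real zeroes. If $n=2$, then $\deg F_\vk[p]=2$ and~\eqref{eq:H} is trivial. Otherwise $p'$ has odd degree $n-1\ge3$, so it has a real zero, and $2-1/\vk>\frac{n-1}n$. By the case already proved,
\[
Z_\R(Q_\vk[p])\le1+Z_\R(p')+Z_C(p')=n=Z_C(p).
\]
This completes the proof of Theorem~\ref{th:H}(a).

\subsection{The cases $\vk=\frac{n-1}n$ and $\vk=\frac n{n+1}$}
We now prove Theorem~\ref{th:S}. The scheme is the same, but each comparison measure is a single atom. Suppose that $p$ is not of the form~\eqref{eq:exc}. The function $f$ in~\eqref{eq:f} has $r=N-Z_C(p)$ zeroes per period $\pi$, each of multiplicity less than $N$. With $w=f'/f$, put
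\[
\widetilde Q(\theta)=w'+\frac{w^2}N+N=\frac{Q(\tan\theta)}{\cos^4\theta},\qquad\Phi(\theta)=\theta-\arccot\frac{w(\theta)}N\in(\theta-\pi,\theta).
\]
The function $\widetilde Q$ is $\pi$-periodic, is negative near the zeroes of $f$, and is not identically zero. So its number $Z$ of zeroes per period is even. Also $Z\le2N$, because $f^2\widetilde Q$ is a trigonometric polynomial of degree at most $2N$. Further, $\Phi(\theta+\pi)=\Phi(\theta)+\pi$ and $\Phi'=N\widetilde Q/(N^2+w^2)$.

It suffices to prove $r+Z\le N$. Assume that $r+Z\ge N+2$. A shift of $\theta$ preserves $r$, $Z$ and the family~\eqref{eq:exc}, so we may suppose that neither $f$ nor $\widetilde Q$ vanishes at $\pi/2$.

Let $\xi$ be a zero of $\widetilde Q$ of multiplicity $m$. As in~\eqref{eq:contact}, for a suitable $A\ne0$ the form
\[
f(\theta)-A\sin^N(\theta-\Phi(\xi))
\]
vanishes at $\xi$ to order exactly $m+2$. Here $m+2<N$, since otherwise this form would be a multiple of $\sin^N(\theta-\xi)$ and~\eqref{eq:exc} would hold. Assign to $\xi$ the unit mass at $\Phi(\xi)$, with label $\Phi(\xi)$. These measures form a chain.

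Surround each zero of $f$ and of $\widetilde Q$ by a short generic interval that contains no label, except possibly the zero itself. Take this zero as the middle point of the list. Since $\Phi'$ has the sign of $\widetilde Q$, the last part of Lemma~\ref{le:local} gives, as in Step~4, a periodic pattern with $r+Z$ edges per period. The types are chosen so that $\widetilde Q\ge0$ between the two zeroes of a dip, and $\widetilde Q\le0$ between neighbouring dips.

If $r\ge1$, we remove dips as before until $n'=N+2$ edges per period remain. At most $n'-1=N+1$ labels per period are then in use.

If $r=0$, consider a rising edge near $\xi$, with label $b=\Phi(\xi)$. Let $a,a'\le b$ be the labels of the preceding and the following falling edges, and put $\tilde b=\max(a,a')$. Since $a'=\Phi(\xi')$ for some $\xi'\ge\xi$, we have $\xi-\pi<\tilde b\le b<\xi$. Thus $\sin(\theta-b)$ and $\sin(\theta-\tilde b)$ are positive on the interval around $\xi$, and the ratio of the first to the second is non-decreasing. So the edge is also $\tilde b$-rising. Relabelling all rising edges in this way, we obtain a pattern with at most $Z/2\le N$ labels per period.

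In both cases Proposition~\ref{pr:spline} applies. At most two edges are lost to incomplete dips at the ends of $\mathcal W_M$, so $(N+2)M-2<(N+1)(M+3)$ for all $M$. This contradiction proves Theorem~\ref{th:S}.

\subsection{Counterexamples for $\vk\le\frac n{n+1}$}
Finally, we prove Theorem~\ref{th:H}(b). Let $n\ge3$.

For $\vk<\frac{n-1}n$, take $p=z^{n-1}(z-1)$. By Section~\ref{sec:real}, the equation $R=\vk$ has two distinct real solutions. They are not both zeroes of $p$, since $R(0)\ne R(1)$. So $Z_\R(Q)>0=Z_C(p)$.

For $\vk=\frac{n-1}n$ and $n\ge4$, take $p=(z+1)^n-2(z-1)^n$, a variant of the example in~\cite{KTV}. It has a real zero, and~\eqref{eq:Fexc} gives $Z_\R(Q)=2n-4\ge n>Z_C(p)$. For $\vk=\frac n{n+1}$, take $p=(z+1)^{n+1}-(z-1)^{n+1}$. Then $Z_\R(Q)=2n-2>n$.

It remains to consider $h=1/(1-\vk)\in(n,n+1)$. Define $\omega>0$ and $p$ by
\[
(\omega+1)^2=\frac{(n-1)(h-1)}{n+1-h},\qquad p(z)=(h+\omega)\sum_{k=0}^n\binom hkz^k-(h-n)\binom hnz^n.
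\]
Then $\deg p=n$ and $p=(h+\omega)(1+z)^h+O(z^n)$, so $Q$ vanishes at $0$ to order at least $n-2$. For $0\le j\le3$, summation of the alternating binomial coefficients gives
\[
p^{(j)}(-1)=(-1)^{n-j}\,j!\binom hj\,y_j,\qquad y_j=(\omega+j)\binom{h-j-1}{n-j}>0.
\]
The values of $F_\vk[p]$ and $F_{2-1/\vk}[p']$ at $-1$ are positive multiples of $y_jy_{j+2}-y_{j+1}^2$ with $j=0$ and $j=1$, respectively. This difference has the sign of
\[
(n+1-h)(\omega+j+1)^2-(n-j-1)(h-j-1),
\]
which is zero for $j=0$ and positive for $j=1$. Since $p'(-1)p''(-1)<0$, identity~\eqref{eq:G} below shows that $Q(-1)=0$ and $Q'(-1)<0$. As $Q$ is negative near the ends of the nodal intervals, it has another zero to the left of $-1$. Hence $Z_\R(Q)\ge n$, and we are done if $p$ has a real zero.

Otherwise $n$ is even. The function $\Theta$ is negative at $-1$ and positive near $+\infty$, so $Q$ is positive somewhere in $(-1,+\infty)$. Since $Q$ is negative near both ends of this interval, it has two zeroes of odd multiplicity there. Together with the zero at the origin, whose order is at least the even number $n-2$, this makes at least $n$ zeroes in $(-1,+\infty)$. So $Z_\R(Q)\ge n+2>Z_C(p)$, and Theorem~\ref{th:H} is proved.

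\section{Conclusion and open problems}

For polynomials with only real zeroes, Theorem~\ref{th:real} and the results of~\cite{TA} for $\vk\ge\frac{n-1}n$ give all possible values of $Z_C(F_\vk[p])$, for every real $\vk$ and all multiplicities. For arbitrary real polynomials of degree $n\ge4$, the Hawaii inequality holds exactly when $\vk>\frac n{n+1}$. In particular, it holds in all degrees at once if and only if $\vk\ge1$.

We have not determined by how much the inequality can fail below the threshold. For instance, we do not know whether $Z_\R(Q_\vk[p])\le Z_C(p)+2$ for $\frac{n-1}n<\vk<\frac n{n+1}$. Our method does not apply in this interval, because the ordering~\eqref{eq:order} breaks down.

\appendix

\section{Proof of Proposition~\ref{pr:Rolle}}

We may assume that $p>0$ on $\R$. Put $\widehat Q=Q_{2-1/\vk}[p']$. We use the following identity from the Appendix of~\cite{TA}, which is checked by differentiation:
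\begin{equation}\label{eq:G}
G'=\vk\,\frac{p'\,F_{2-1/\vk}[p']}{(p'')^2},\qquad\text{where}\quad G=\frac{F_\vk[p]}{p''}=p-\vk\frac{(p')^2}{p''}.
\end{equation}

Let $\xi$ be a real zero of $Q_\vk[p]$ of multiplicity $m$. If $p'(\xi)=0$, then $\xi$ is a zero of $p'$ of multiplicity $m+1$. If $p'(\xi)\ne0$, we call $\xi$ \emph{ordinary}. In that case $p''(\xi)\ne0$, and by~\eqref{eq:G} the function $\widehat Q$ vanishes at $\xi$ to order $m-1$. So, in comparing $Z_\R(Q_\vk[p])$ with $Z_\R(p')+Z_\R(\widehat Q)$, we lose one unit at each ordinary zero. We gain at least one unit at every other real zero of $p'$ or $\widehat Q$. It remains to find a zero of $p'$ or $\widehat Q$ between any two consecutive ordinary zeroes $\xi<\xi'$.

Suppose that there is none. Then $G'$ has a constant sign on $(\xi,\xi')$ away from the poles of $G$. Since $G(\xi)=G(\xi')=0$, there is at least one pole. If $G'>0$, then $G$ increases from $0$ to $+\infty$ between $\xi$ and the first pole. If $G'<0$, then $G$ decreases from $+\infty$ to $0$ between the last pole and $\xi'$. In both cases $G=p$ at some point of $(\xi,\xi')$, because $p>0$. By~\eqref{eq:G}, $p'$ vanishes at this point, a contradiction. \qed

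\end{document}
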